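\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}

\begin{document}
\title[A formula for Chow factors]{A short proof of linear-time Chow decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomenhofer and Lovitz showed that a concise symmetric $3$-tensor in $n$ variables with Chow rank $n/3$ has only one minimum Chow decomposition, and that it can be found in linear time. We give a shorter proof. One identity shows that each eigenvector of a matrix pencil yields a linear factor by a closed formula. One change of basis then displays the terms and their coefficients.
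\end{abstract}

\maketitle
\raggedbottom

\section{Introduction}
Fix $\K\in\{\R,\C\}$, and write $\langle a,b\rangle=a^Tb$. Orthogonality always refers to this bilinear form. For a symmetric tensor $T\in S^3(\K^n)$ and a vector $u\in\K^n$, the \emph{contraction} $T_u$ is the symmetric matrix with entries $(T_u)_{jk}=\sum_i u_iT_{ijk}$. The tensor is \emph{concise} if $T_u\neq0$ for all $u\neq 0$. A \emph{Chow decomposition} of $T$ is an expression
\begin{align}\label{eq:chow}
	T=\sum_{i=1}^r a_ib_ic_i,\qquad a_i,b_i,c_i\in\K^n,
\end{align}
where $abc$ is the average of the six tensor products of $a,b,c$ taken in all orders. We call the tensors $a_ib_ic_i$ its \emph{terms} and the $3r$ vectors its \emph{factors}. The least possible $r$ is the \emph{Chow rank} of $T$.

For a sum of cubes of $n$ linearly independent vectors, the classical pencil method treats each eigenvector separately: if $f,g$ are generic and $x$ is an eigenvector of $T_g^{-1}T_f$, then $T_gx$ is a multiple of one of the $n$ vectors. We show that one correction term makes this work for concise tensors of Chow rank $n/3$. If $\ell$ is a third generic vector, then
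\begin{align}\label{eq:formula}
	y(x):=T_\ell x-\frac{x^TT_\ell x}{x^TT_gx}\,T_gx
\end{align}
is a nonzero multiple of a factor, and every factor arises in this way.

\subsubsection{Organization and overview of results}
From \eqref{eq:formula} we deduce the main theorem of \cite{BL}.

\begin{theorem}[Blomenhofer--Lovitz {\cite[Theorem 1.1]{BL}}]\label{thm:main}
	Every concise tensor $T\in S^3(\K^n)$ of Chow rank $r=n/3$ has exactly one Chow decomposition with $r$ terms, up to the order of the terms. These terms can be computed in time $\mathcal{O}(n^3)$.
\end{theorem}

Section~\ref{sec:core} contains the whole proof, which uses only elementary linear algebra. We first prove the formula, then state the algorithm, and finally deduce uniqueness and the runtime.

\subsubsection{Model of computation}
The model is that of \cite{BL}. Arithmetic operations and zero tests in $\K$ have unit cost, and an oracle diagonalizes any diagonalizable $n\times n$ matrix in time $\mathcal{O}(n^3)$. As in \cite{BL}, the algorithm samples three generic vectors and returns the terms in factored form. We state the conditions on these vectors explicitly, and Gaussian vectors satisfy them with probability one. The tensor $T$ is not assumed to be generic.

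\subsubsection{Related work}
The closest argument is the original one in \cite[Section 2]{BL}. It first determines the variety of singular contractions of $T$. It then proves that two eigenvectors $x,x'$ belong to the same term exactly when $x^TT_\ell x'\neq0$, and uses this test to construct the spaces $U_i=\operatorname{span}(a_i,b_i,c_i)$. A further argument identifies each factor as the intersection of some $U_i$ with two hyperplanes, and linear systems give the coefficients.

We keep the pencil and the third contraction from \cite{BL}. The eigenvalues, and the orthogonality of an eigenvector to its factor, also appear there. So does the fact that a single term $abc$, contracted along a vector orthogonal to $a$, has the form $av^T+va^T$. Our new step is to contract along \emph{the eigenvector itself}. Then the whole of $T_x$ has this form, and the symmetry $T_ux=T_xu$ gives access to $T_x$ through contractions that are already known. The factors are therefore found before any grouping, and the contraction variety, the matching test, the spaces $U_i$ and the intersection argument are no longer needed.

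The pencil method for tensor rank is due to Jennrich and Harshman \cite{Har} and to Leurgans, Ross and Abel \cite{LRA}. Koiran and Saha \cite{KS} made it run in linear time for sums of cubes, and like them we avoid changing the basis of the full tensor. The quotient in \eqref{eq:formula} is the Rayleigh quotient familiar from first-order perturbation of eigenvalues.

In algebraic complexity, the tensors of Theorem~\ref{thm:main} form the orbit of the cubic sum-product polynomial. Medini and Shpilka \cite{MS} observed that an algorithm of Kayal, Nair and Saha reconstructs every member of this orbit, and more general equivalence tests are given in \cite{GST,BDS}. Uniqueness alone can also be obtained by factoring the Hessian determinant, as Kayal \cite{Kay} does for sums of powers. To our knowledge, these approaches have not been shown to run in time $\mathcal{O}(n^3)$.

\section{Chow decompositions from three contractions}\label{sec:core}

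Let $T$ be concise, and fix a decomposition \eqref{eq:chow} with $n=3r$. If $u$ is orthogonal to all factors, then $T_u=0$, so $u=0$. The $n$ factors therefore form a basis of $\K^n$. For a factor $a$, let $a^*$ be the corresponding vector of the dual basis.

Choose $f,g,\ell\in\K^n$ with the following properties.
\begin{enumerate}
	\item[(G1)] $\langle a,g\rangle\neq0$ for every factor $a$, and the $n$ ratios $\langle a,f\rangle/\langle a,g\rangle$ are distinct.
	\item[(G2)] For every term $abc$, the $3\times3$ matrix $(a,b,c)^T(g,f,\ell)$ is invertible.
\end{enumerate}
These hold for generic $f,g,\ell$, because the $3n$ numbers $\langle a,f\rangle$, $\langle a,g\rangle$, $\langle a,\ell\rangle$ are linear coordinates on $(\K^n)^3$. They are unaffected by rescaling the factors, so we may write
\begin{align*}
	T=\sum_{i=1}^r 6t_i\,a_ib_ic_i,\qquad t_i\neq0,\qquad \langle a,g\rangle=1\ \text{ for every factor }a.
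\end{align*}
For a term $6t\,abc$, with its factors in any order, the definition of contraction gives
\begin{align}\label{eq:dual}
	T_{a^*}=t\,(bc^T+cb^T).
\end{align}
The vector $g$ is the sum of all dual basis vectors. Summing \eqref{eq:dual}, and writing $A=(a_1,b_1,c_1,\dots,a_r,b_r,c_r)$ for the matrix of factors, we get
\begin{align}\label{eq:triangles}
	T_g=AWA^T,\qquad W=\bigoplus_{i=1}^r\begin{pmatrix}0&t_i&t_i\\ t_i&0&t_i\\ t_i&t_i&0\end{pmatrix}.
\end{align}
The $i$-th block has determinant $2t_i^3$, so $T_g$ is invertible.

\begin{prop}\label{prop:formula}
	The matrix $T_g^{-1}T_f$ has the $n$ distinct eigenvalues $\langle a,f\rangle$, one for each factor $a$. If $x$ is an eigenvector for $\langle a,f\rangle$, then $x^TT_gx\neq0$, and the vector $y(x)$ in \eqref{eq:formula} is a nonzero multiple of $a$.
\end{prop}
\begin{proof}
	Let $6t\,abc$ be the term containing $a$. The vectors $h=f-\langle a,f\rangle g$ and $k=\ell-\langle a,\ell\rangle g$ are orthogonal to $a$. The numbers $\beta=\langle b,h\rangle$ and $\gamma=\langle c,h\rangle$ are nonzero by (G1). Put
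	\begin{align*}
		x=\beta b^*-\gamma c^*,\qquad v=t(\beta c-\gamma b).
	\end{align*}
	By \eqref{eq:dual}, we have $T_x=av^T+va^T$. Since $T$ is symmetric, it follows that
	\begin{align}\label{eq:key}
		T_ux=T_xu=\langle v,u\rangle\,a+\langle a,u\rangle\,v\qquad\text{for all }u\in\K^n.
	\end{align}
	We apply this identity three times.

	First, $h$ is orthogonal to both $a$ and $v$, so $T_hx=0$. In other words, $x$ is an eigenvector of $T_g^{-1}T_f$ with eigenvalue $\langle a,f\rangle$. As $a$ varies, these $n$ eigenvalues are distinct by (G1). Each eigenspace is thus a line, and it suffices to prove the remaining claims for this particular $x$.

	Second, $\langle a,x\rangle=0$ and $\langle v,x\rangle=-2t\beta\gamma$, so $x^TT_ux=-2t\beta\gamma\,\langle a,u\rangle$. Hence $x^TT_gx\neq0$, and the quotient in \eqref{eq:formula} equals $\langle a,\ell\rangle$.

	Third, it follows that $y(x)=T_kx=\langle v,k\rangle\,a$. The scalar is nonzero by (G2), since column operations turn $(g,h,k)$ into $(g,f,\ell)$ and give
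	\[
		\langle v,k\rangle
		=t\det\begin{pmatrix}1&0&0\\ 1&\beta&\langle b,k\rangle\\ 1&\gamma&\langle c,k\rangle\end{pmatrix}
		=t\det\big((a,b,c)^T(g,f,\ell)\big).\qedhere
	\]
\end{proof}

By Proposition~\ref{prop:formula}, the vectors $y(x)/\langle y(x),g\rangle$ are exactly the factors, listed in some order, as $x$ runs through an eigenbasis. Let $B$ be the matrix with these columns. By \eqref{eq:triangles}, the matrix $B^{-1}T_gB^{-T}$ is $W$ with its rows and columns put in that same order. So its entry for two distinct factors of the $i$-th term is $t_i$, and all other entries vanish. This establishes the correctness of the algorithm below.

\begin{theorem}\label{thm:algorithm}
	Let $T\in S^3(\K^n)$ be concise, with a decomposition \eqref{eq:chow} in which $n=3r$. If $f,g,\ell$ satisfy (G1) and (G2), as generic vectors do, then these steps return the terms of that decomposition.
	\begin{enumerate}
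		\item Compute $T_f,T_g,T_\ell$ and an eigenbasis $x_1,\dots,x_n$ of $T_g^{-1}T_f$.
		\item Compute $z_j=y(x_j)/\langle y(x_j),g\rangle$ by \eqref{eq:formula}, and set $B=(z_1,\dots,z_n)$.
		\item Compute $C=B^{-1}T_gB^{-T}$. Each row $j$ has exactly two nonzero entries, in columns $p<q$, say. Whenever $j<p$, output $6C_{jp}\,z_jz_pz_q$.
	\end{enumerate}
\end{theorem}

Uniqueness follows. Given two decompositions of $T$ with $r$ terms, choose $f,g,\ell$ satisfying (G1) and (G2) for both, and run the algorithm once. It sees only $T,f,g,\ell$, and its output is the set of terms of each decomposition. The two sets are therefore equal.

\subsection{Runtime}
Step (1) consists of three contractions, a matrix inversion, a matrix product and a diagonalization, each of cost $\mathcal{O}(n^3)$. The eigenvalues lie in $\K$, so no complex arithmetic is needed when $\K=\R$. Step (2) uses two matrix-vector products and $\mathcal{O}(n)$ further operations for each of the $n$ eigenvectors. Step (3) uses one inversion, two matrix products and one pass over $C$. The total is $\mathcal{O}(n^3)$, which completes the proof of Theorem~\ref{thm:main}.\qed

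\begin{remark}
	The algorithm in \cite[Theorem 2.4]{BL} is stated for linearly independent factors, which would also allow $3r<n$. This case reduces to the one above in time $\mathcal{O}(n^3)$. Equation \eqref{eq:triangles} still holds for generic $g$, now with $A$ of size $n\times3r$, so the image of $T_g$ is the span of the factors. Let the columns of $Q$ be a basis of this image, and let $P$ be a left inverse of $Q$. The tensor $T'=P^{\otimes3}T\in S^3(\K^{3r})$ has the factors $Pa$. These form a basis, which is all that we used conciseness for. The three contractions of $T'$ are obtained from $T'_u=PT_{P^Tu}P^T$ without forming $T'$, and $a=Q(Pa)$ recovers the factors of $T$.
\end{remark}

\end{document}
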